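\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Or}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\title{The diffusive matrix model for invariant $\beta$-ensembles:\\ sharp rates and convergence through collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allez and Guionnet studied a matrix process which tosses a coin every $1/n$ units of time to choose between a matrix Brownian motion and a commuting noise. They proved that its eigenvalues converge to a Dyson Brownian motion of parameter $\kappa\le2$, and that its eigenvectors converge until the first collision. We find the speed of the first convergence. The Wasserstein distance on path space is $n^{-\max(1,\kappa)/2}$ up to logarithms. Conditionally on the coins, its exact order is $\sqrt{\log n/n}$ for $\kappa<1$ and $n^{-1/2}$ for $1\le\kappa<2$. We then prove that the whole matrix converges, for all times, from any initial matrix and, after extending the model, for every $\kappa>0$. The limit is an invariant matrix diffusion which we show to be unique in law through all collisions.
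\end{abstract}

\tableofcontents

\section{Introduction}

The Gaussian $\beta$-ensemble of parameter $\kappa>0$ is the law on $\R^d$ with density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\kappa e^{-\gamma\sum\lambda_i^2/2}$. (We reserve the letter $\beta$ for the symmetry class.) It is the equilibrium of the Dyson Brownian motion
\begin{equation}\label{dbm}
d\lambda_i=-\gamma\lambda_i\,dt+\sqrt2\,db_i+\kappa\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},\qquad \lambda_1\le\dots\le\lambda_d .
\end{equation}
C\'epa and L\'epingle \cite{CL} proved that \eqref{dbm} has a unique strong solution for every $\kappa>0$ and every ordered initial condition. Particles started apart never meet if $\kappa\ge1$, and they do meet if $\kappa<1$.

Dumitriu and Edelman \cite{DE} realized these ensembles by tridiagonal matrices. A model which is invariant under conjugation was proposed by Allez, Bouchaud and Guionnet \cite{ABG}. On each time step of length $1/n$, the matrix receives a symmetric ($\beta=1$) or Hermitian ($\beta=2$) Brownian increment with probability $p$, and otherwise an increment which commutes with it. The main theorem of Allez and Guionnet \cite{AG} states that, from a simple initial spectrum, the eigenvalues converge in law to \eqref{dbm} with $\kappa=p\beta$. It gives no rate. They also prove that the eigenvectors converge before the first collision, and they ask about convergence after it.

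The natural candidate for the limiting matrix is a Brownian motion with one variance on the diagonal of its current eigenbasis and another off the diagonal. It appears in Holcomb and Paquette \cite{HP} for $\kappa\ge1$. Huang, Inauen and Menon \cite{HIM} construct it for all $\kappa>0$, but only up to a stopping time when $\kappa<1$, because its coefficients are discontinuous at matrices with a multiple eigenvalue. As for rates, those we know of concern Euler-type schemes for \eqref{dbm} without collisions, see for instance \cite{NT}.

This article has two goals. The first is to find the speed of convergence in the theorem of Allez and Guionnet, with matching upper and lower bounds. The speed changes at the collision threshold $\kappa=1$, see Theorem \ref{rate}. The upper bounds rest on a comparison argument for partial sums of eigenvalues. Comparison principles for individual eigenvalues are well known \cite{AGZ,BDLL}. For $\kappa>1$ we also use the innovation process of filtering theory \cite{LS}, which hides the coins inside the Brownian noise.

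The second goal is to answer the question about collisions. We show that the matrix diffusion exists for all times and is unique in law, and that the model converges to it, see Theorems \ref{wellposed} and \ref{matrix}. We condition on the eigenvalues and study the linear equation for the moments of the eigenvectors, as Bourgade and Yau \cite{BY} do in the absence of collisions. Allez and Guionnet observed that the coefficients of the eigenvector dynamics are not integrable at the first collision, and that this randomizes two eigenvectors. We show that this mechanism acts on both sides of every collision, of any multiplicity, and that it forces uniqueness.

\section{Statement of the results}

Fix $d\ge2$, $\gamma\ge0$ and $\beta\in\{1,2\}$. Let $\Ha$ be the space of $d\times d$ real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices, with $\la X,Y\ra=\tr(XY)$, and let $\Or$ be the orthogonal or unitary group. Let $H$ be $\sqrt2$ times a standard Brownian motion in $\Ha$. Euclidean norms are denoted by $|\cdot|$.

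The ordered spectrum $\lambda(M)$ of $M\in\Ha$ lies in $\W=\{x\in\R^d:x_1\le\dots\le x_d\}$. A \emph{frame} is a $d$-tuple of mutually orthogonal rank one projectors. We fix a Borel choice of a frame $\chi(M)$ with $M=\sum_i\lambda_i(M)\chi_i(M)$. It is unique outside the set $\Sigma$ of matrices with a multiple eigenvalue. For $a\ge0$ define operators on $\Ha$ by
\[
D_MX=\sum_i\la\chi_i(M),X\ra\,\chi_i(M),\qquad \sigma_a(M)=D_M+\sqrt a\,(I-D_M).
\]
Thus $D_M$ is the orthogonal projection onto the matrices which are diagonal in the frame of $M$.

\begin{definition}\label{model}
Let $(\e^n_k)_{k\ge0}$ be nonnegative numbers and set $\e^n_t=\e^n_{[nt]}$. The process $M_n$ starts from $M_0\in\Ha$ and satisfies
\[
dM_n(t)=-\gamma M_n(t)\,dt+\sigma_{\e^n_t}\big(M_n([nt]/n)\big)\,dH_t .
\]
We write $\lambda^n=\lambda(M_n)$. In the \emph{Bernoulli model}, the $\e^n_k$ are i.i.d.\ Bernoulli variables of mean $p$, independent of $H$, and we call them coins.
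\end{definition}

The Bernoulli model is the model of \cite{ABG,AG}, since $\sigma_1dH=dH$ and $\sigma_0dH=\sqrt2\sum_i\chi_i\,dB^i$ with independent Brownian motions $B^i$. Throughout, $\kappa=p\beta$, and $\lambda$ denotes the solution of \eqref{dbm} started from $\lambda(M_0)$.

Let $\|x\|_T=\sup_{t\le T}|x(t)|$. The Wasserstein distance $\mathsf d_T$ between two laws on $\mathcal C([0,T],\R^d)$ is the infimum of $\E\|x-y\|_T$ over their couplings. We consider the annealed and quenched distances
\[
\mathsf A_n=\mathsf d_T\big(\Law(\lambda^n),\Law(\lambda)\big),\qquad
\mathsf Q_n=\E\,\mathsf d_T\big(\Law(\lambda^n\mid\e^n),\Law(\lambda)\big).
\]
Equivalently, $\mathsf Q_n$ is the infimum of $\E\|\lambda^n-\lambda\|_T$ over the couplings in which $\lambda$ is independent of the coins. In particular $\mathsf A_n\le\mathsf Q_n$.

\begin{theorem}\label{rate}
Consider the Bernoulli model with $0<p<1$ and $M_0\notin\Sigma$, and let $T>0$. There are $c,C>0$ such that the following holds for all large $n$.
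\begin{enumerate}
\item If $\kappa<1$, then $c\sqrt{\log n/n}\le\mathsf Q_n\le C\sqrt{\log n/n}$.
\item If $\kappa\ge1$, then $c\,n^{-1/2}\le\mathsf Q_n\le C\,n^{-1/2}$.
\item In both cases,
$(\log n)^{-C}\,n^{-\max(1,\kappa)/2}\le\mathsf A_n\le(\log n)^{2}\,n^{-\max(1,\kappa)/2}$.
\end{enumerate}
\end{theorem}

The quenched upper bounds come from an explicit inequality which is uniform in $M_0$ and $\gamma$. Set
\[
\I_T=\sum_{i<j}\int_0^T\frac{dt}{(\lambda_j(t)-\lambda_i(t))^2}\in(0,\infty].
\]

\begin{proposition}\label{tail}
In the Bernoulli model with $0<p\le1$ and any $M_0$, one can construct $\lambda$, independent of the coins, so that for all $T,\varepsilon>0$
\[
\P\Big[\max_i\sup_{t\le T}|\lambda^n_i(t)-\lambda_i(t)|\ge\varepsilon\ \Big|\ \lambda\Big]
\le4d\,\big(1+\min\{nT,16\beta\I_T\}\big)\exp\Big(-\frac{p\,n\,\varepsilon^2}{\beta d^6}\Big).
\]
\end{proposition}

We turn to the whole matrix. In the next three statements $p$ is any positive number, so that $\kappa$ ranges over $(0,\infty)$. The limiting equation is
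\begin{equation}\label{sde}
dM(t)=-\gamma M(t)\,dt+\sigma_p(M(t))\,dH_t,\qquad M(0)=M_0 .
\end{equation}
For $\beta=2$ and $\gamma=0$ it is, up to scaling, the equation of \cite{HIM}.

\begin{theorem}\label{wellposed}
For every $p>0$ and $M_0\in\Ha$, equation \eqref{sde} has a weak solution on $[0,\infty)$, and this solution is unique in law. It spends zero time in $\Sigma$, and its ordered eigenvalues solve \eqref{dbm}.
\end{theorem}

Consequently the law of $M$ does not depend on the choice of $\chi$ on $\Sigma$, and $M$ is a strong Markov process \cite[Theorem 5.4.20]{KS}. For $O\in\Or$, the process $OMO^*$ is the solution started from $OM_0O^*$.

\begin{theorem}\label{matrix}
Let $p>0$ and $M_0\in\Ha$. Suppose that the $\e^n_k$ are deterministic and uniformly bounded, and that
\begin{equation}\label{lln}
\lim_{n\to\infty}\int_0^t\e^n_s\,ds=pt\qquad\text{for all }t\ge0 .
\end{equation}
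Then $M_n$ converges in law in $\mathcal C([0,\infty),\Ha)$ to the solution of \eqref{sde}. If the $\e^n_k$ are i.i.d.\ with a fixed bounded law of mean $p$, independent of $H$, then the convergence holds both conditionally on almost every realization and unconditionally. This includes the Bernoulli model.
\end{theorem}

The convergence of the eigenvectors after collisions follows. Indeed, in a Skorokhod representation, $\chi_i(M_n(t))\to\chi_i(M(t))$ locally uniformly on the set of times where $\lambda_i(t)$ is simple. This set is open and has full measure. The last statement describes the eigenvectors near the remaining times. For the left limit at the first collision, it is due to \cite{AG}.

\begin{proposition}\label{haar}
Let $M$ solve \eqref{sde} and condition on its eigenvalue path. For almost every path, the following holds for all $t_0\ge0$ simultaneously. As $t\to t_0$ from either side, along times where the spectrum is simple, $\chi(M(t))$ converges in law to the frame obtained by drawing, independently, a uniform orthonormal basis in each eigenspace of $M(t_0)$.
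\end{proposition}

We do not determine the power of $\log n$ in $\mathsf A_n$. We also prove no rate in Theorem \ref{matrix}, and we make no claim about pathwise uniqueness for \eqref{sde}.

Section \ref{limit} collects estimates on the gaps of $\lambda$. Section \ref{eigen} derives the equation for $\lambda^n$, collisions included. Sections \ref{upper} and \ref{lower} contain the upper and lower bounds of Theorem \ref{rate}, and Proposition \ref{tail} is proved in the first of them. Section \ref{vectors} proves the three statements on the matrix. It uses only Section \ref{eigen}.

\section{Properties of the limiting eigenvalues}\label{limit}

Let $N=d(d-1)/2$. The letter $\alpha$ runs over the $N$ vectors $e_j-e_i$ with $i<j$, and $\alpha_k=e_{k+1}-e_k$. We write
\[
x_\alpha=\la\alpha,x\ra,\qquad A(x)=\sum_\alpha\frac{\alpha}{x_\alpha},\qquad g(x)=\min_kx_{\alpha_k}.
\]
The repulsion in \eqref{dbm} is $\kappa A(\lambda)$, and $g$ is the smallest gap. A gap $G=\lambda_{k+1}-\lambda_k$ satisfies
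\begin{equation}\label{gap}
dG=2\,dW+\Big(\frac{2\kappa}{G}-\vartheta G\Big)dt,\qquad
\vartheta=\gamma+\sum_{l\ne k,k+1}\frac{\kappa}{(\lambda_{k+1}-\lambda_l)(\lambda_k-\lambda_l)}\ge0,
\end{equation}
where $W=(b_{k+1}-b_k)/\sqrt2$. In this section $g(\lambda(0))>0$. Constants $c,C$ may depend on $d,\beta,p,\gamma,T$ and $M_0$, but never on $n$.

\begin{lemma}\label{small}
For $t\le T$, $k\ne l$ and $\rho,\rho'>0$,
\[
\P[g(\lambda(t))\le\rho]\le C\rho^{1+\kappa},\qquad
\P[\lambda_{\alpha_k}(t)\le\rho,\ \lambda_{\alpha_l}(t)\le\rho']\le C(\rho\rho')^{1+\kappa}.
\]
\end{lemma}

\begin{proof}
If $\lambda^0$ is the solution for $\gamma=0$, then $\lambda(t)$ has the law of $e^{-\gamma t}\lambda^0((e^{2\gamma t}-1)/2\gamma)$. So we may take $\gamma=0$. Then $\lambda$ is a radial Dunkl process, and by \cite{RV,Demni} its density at time $t$, from $x=\lambda(0)$, is
\[
C\,t^{-(d+\kappa N)/2}e^{-(|x|^2+|y|^2)/4t}\sum_{w\in S_d}\mathcal E\Big(\frac x{\sqrt{2t}},\frac{wy}{\sqrt{2t}}\Big)\prod_\alpha y_\alpha^\kappa,\qquad y\in\W .
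\]
Here $\mathcal E$ is the Dunkl kernel of multiplicity $\kappa/2$. By \cite{Rosler}, $\mathcal E(x,\cdot)$ is the Laplace transform of a probability measure on the convex hull of the permutations of $x$. Hence $\mathcal E(x,wy)\le e^{\la x,y\ra}$ for $x,y\in\W$, and the density is at most $Ct^{-(d+\kappa N)/2}e^{-|x-y|^2/4t}\prod_\alpha y_\alpha^\kappa$.

On $\{g(y)\le g(x)/2\}$ the distance $|x-y|$ is bounded below. There the density is at most $Ce^{-c|y|^2}\prod_ky_{\alpha_k}^\kappa$, uniformly in $t\le T$. Integration gives the bounds when one of the thresholds is at most $g(x)/2$. Otherwise they are trivial.
\end{proof}

\begin{lemma}\label{noncoll}
If $1\le\kappa\le2$, then for all $\rho,u>0$
\[
\P\Big[\inf_{t\le T}g(\lambda(t))\le\rho\Big]\le C\rho^{\kappa-1},\qquad \P[\I_T>u]\le Cu^{-1/4}.
\]
\end{lemma}

\begin{proof}
We may assume $\rho\le1$. Let $\tau$ be the first time at which some gap $G$ is at most $\rho$. By \eqref{gap}, the drift of $G^2$ is at most $4(1+\kappa)\le12$. So for $s\le\rho^2$, given the past at $\tau$, the variable $G(\tau+s)^2$ has mean at most $13\rho^2$, and $G(\tau+s)\le6\rho$ with probability at least $1/2$. By Lemma \ref{small},
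\[
\tfrac12\rho^2\,\P[\tau\le T]\le\int_0^{T+1}\P[g(\lambda(t))\le6\rho]\,dt\le C\rho^{1+\kappa}.
\]

For the second bound, recall that there are no collisions \cite[Lemma 4.3.3]{AGZ}. The function $U(x)=\sum_\alpha\log x_\alpha$ satisfies $\nabla U=A$ and $-\Delta U=|A|^2=2\sum_\alpha x_\alpha^{-2}$. It\^o's formula gives, for $t\le T$,
\[
\sqrt2\int_0^t\la A(\lambda),db\ra=U(\lambda(t))-U(\lambda(0))+\gamma Nt-2(\kappa-1)\I_t\le C(1+\|\lambda\|_T).
\]
The left side equals $B(4\I_t)$ for a Brownian motion $B$, and the last bound has finite mean. Therefore $\P[\I_T>u]\le\P[\sup_{[0,4u]}B\le u^{1/4}]+Cu^{-1/4}\le C'u^{-1/4}$.
\end{proof}

\section{Properties of the eigenvalues of the matrix processes}\label{eigen}

\begin{lemma}\label{zero}
A continuous semimartingale $M$ in $\Ha$ whose bracket satisfies $d\la M\ra_t\ge cI\,dt$, with $c>0$, spends zero time in $\Sigma$.
\end{lemma}

\begin{proof}
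For a real polynomial $P$, the occupation time formula for $P(M)$ gives $\int1_{\{P(M)=0\}}|\nabla P(M)|^2dt=0$. So all partial derivatives of $P$ vanish at $M(t)$ for almost every $t$ with $P(M(t))=0$. By induction on the degree, $M$ spends zero time in the zero set of any nonzero polynomial. Apply this to the discriminant.
\end{proof}

For $0\le k\le d$ put
\[
S_k(x)=\sum_{i>k}x_i,\qquad F_k(x)=S_k(A(x))=\sum_{\alpha\ni k}\frac1{x_\alpha},
\]
where $\alpha\ni k$ means that $\alpha=e_j-e_i$ with $i\le k<j$. For $1\le k,m<d$ we have $S_k(\alpha_m)=\delta_{km}$ and $x_{\alpha_k}=(2S_k-S_{k-1}-S_{k+1})(x)$.

\begin{lemma}\label{reflect}
Let $a_t\ge0$ be deterministic and piecewise constant. Suppose that $dM=-\gamma M\,dt+\sigma_{a_t}(M)\,dH$ and that $M$ spends zero time in $\Sigma$. Then $b_i=2^{-1/2}\int\la\chi_i(M),dH\ra$ defines a standard Brownian motion in $\R^d$, and $x=\lambda(M)$ satisfies
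\begin{equation}\label{refl}
dx=-\gamma x\,dt+\sqrt2\,db+\beta a_tA(x)\,dt+\sum_{k=1}^{d-1}\alpha_k\,dK_k ,
\end{equation}
where $K_k$ is continuous, nondecreasing, and grows only when $x_{\alpha_k}=0$. The distance between two $\W$-valued solutions of \eqref{refl} with the same $a$ and $b$ is nonincreasing. In particular, if $a\equiv p>0$, then $x$ is the solution of \eqref{dbm} driven by $b$.
\end{lemma}

\begin{proof}
The first claim is L\'evy's characterization. The function $\phi=S_k\circ\lambda$ is the sum of the $d-k$ largest eigenvalues. It is convex and Lipschitz on $\Ha$. Where $\lambda_k<\lambda_{k+1}$ it is smooth, with gradient $\sum_{i>k}\chi_i$. Apply It\^o's formula to mollifications of $\phi$. Their gradients are bounded and converge outside $\Sigma$, and their second order terms are nondecreasing. Since $\sigma_a(M)\chi_i(M)=\chi_i(M)$, we obtain in the limit
\[
dS_k(x)=-\gamma S_k(x)\,dt+\sqrt2\,dS_k(b)+dC_k
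\]
with $C_k$ continuous and nondecreasing. On the open set of times where $x_{\alpha_k}>0$, It\^o's formula and second order perturbation theory give $dC_k=\beta a_tF_k(x)\,dt$. Setting $dK_k=1_{\{x_{\alpha_k}=0\}}dC_k$ and adding the equation for the trace gives \eqref{refl}.

For two solutions $x,y$ we have $\la x-y,A(x)-A(y)\ra=\sum_\alpha(x_\alpha-y_\alpha)(x_\alpha^{-1}-y_\alpha^{-1})\le0$, which is the monotonicity used in \cite{CL,AG}. Moreover $\la x-y,\alpha_k\ra\le0$ when $x_{\alpha_k}=0$, and symmetrically. Hence $d|x-y|^2\le0$. Finally, the solution of \eqref{dbm} solves \eqref{refl} with $a\equiv p$ and $K=0$.
\end{proof}

The lemma applies to the Bernoulli model, conditionally on the coins. On a step with coin $1$, Lemma \ref{zero} applies. On a step with coin $0$ starting at time $s$, we have $M_n(t)=\sum_i\mu_i(t)\chi_i(M_n(s))$, where the $\mu_i$ are independent Ornstein--Uhlenbeck processes. They are distinct for almost every $t$, and then $D_{M_n(t)}=D_{M_n(s)}$. So $\lambda^n$ solves \eqref{refl} with $a=\e^n$. Since $b$ is a Brownian motion given the coins, it is independent of them. We call \emph{synchronous coupling} the choice of $\lambda$ driven by this $b$.

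We also recall the following bounds from \cite[Section 4]{AG}. For $s\le T$, $0<h\le1$ and $u>0$,
\begin{equation}\label{osc}
\P[\|\lambda^n\|_T\ge u]\le Ce^{-cu^2},\qquad
\P\Big[\sup_{s\le t\le s+h}|\lambda^n(t)-\lambda^n(s)|\ge u\Big]\le Ce^{-cu^2/h}.
\end{equation}
They hold because $e^{\gamma t}M_n(t)$ is a martingale whose bracket is Lipschitz on $[0,T+1]$, uniformly in $n$, and because $|\lambda(M)-\lambda(M')|\le|M-M'|$.

\section{Proof of Theorem \ref{rate}: upper bounds}\label{upper}

We write $\e_t$ for $\e^n_t$, and call the multiples of $1/n$ grid times.

\subsection{Comparison of partial sums}

\begin{lemma}\label{cross}
Let $x,y:[0,T]\to\W$ be continuous, with $x(0)=y(0)$ and $\sum_ix_i=\sum_iy_i$. Let $\eta>0$ and suppose that $\max_i\sup_t|x_i-y_i|\ge d^2\eta/2$. Then, possibly after exchanging $x$ and $y$, there are $1\le k<d$ and $s<t\le T$ such that $S_k(x-y)$ increases by $\eta/2$ between $s$ and $t$, and throughout $[s,t]$
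\begin{equation}\label{crosseq}
S_k(x-y)>0,\qquad x_{\alpha_k}\ge\eta,\qquad F_k(y)\ge F_k(x)+\frac\eta NF_k(x)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=x-y$ and $c_m=\eta\,m(d-m)$. Then $2c_m-c_{m-1}-c_{m+1}=2\eta$ and $c_m\le d^2\eta/4$. Since $z_i=S_{i-1}(z)-S_i(z)$ and $S_0(z)=S_d(z)=0$, there is a first time $t\le T$ at which $|S_k(z)|=c_k$ for some $1\le k<d$. Exchange $x$ and $y$ if needed so that $S_k(z(t))=c_k$. Let $s$ be the last earlier time with $S_k(z)=c_k-\eta/2$, a positive number.

Fix a time in $[s,t]$. Then $S_m(z)\le c_m$ for all $m$, and $S_k(z)\ge c_k-\eta/2$. Put
\[
\bar z=z+\sum_{m\ne k}(c_m-S_m(z))\,\alpha_m .
\]
We have $S_m(\bar z)=c_m$ for $m\ne k$ and $S_k(\bar z)=S_k(z)$. Taking second differences gives $\bar z_{\alpha_m}\ge\eta$ for all $m$, hence $\bar z_\alpha\ge\eta$ for all $\alpha$. As $\la\alpha_k,\alpha_m\ra\le0$ for $m\ne k$, we get $x_{\alpha_k}\ge z_{\alpha_k}\ge\bar z_{\alpha_k}\ge\eta$.

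Next, $\sum_{\alpha\ni k}\la\alpha,\alpha_m\ra x_\alpha^{-2}\le0$ for $m\ne k$. Indeed, this sum equals $\sum_{i\le k}[(x_{m+1}-x_i)^{-2}-(x_m-x_i)^{-2}]$ if $m>k$, and $\sum_{j>k}[(x_j-x_m)^{-2}-(x_j-x_{m+1})^{-2}]$ if $m<k$. Using the convexity of $u\mapsto1/u$, then this sign, and then Cauchy--Schwarz,
\[
F_k(y)-F_k(x)\ge\sum_{\alpha\ni k}\frac{z_\alpha}{x_\alpha^2}\ge\sum_{\alpha\ni k}\frac{\bar z_\alpha}{x_\alpha^2}\ge\frac\eta NF_k(x)^2 .\qedhere
\]
\end{proof}

\subsection{The quenched bounds}

\begin{proof}[Proof of Proposition \ref{tail}]
Use the synchronous coupling, condition on $\lambda$, and set $\eta=2\varepsilon/d^2$. We may assume $n\eta^2\ge16\beta N$, since otherwise the claimed bound exceeds $8e^{-2}>1$. On the event to be estimated, Lemma \ref{cross} provides $k$ and $[s,t]$. There are two cases.

Suppose first that $(x,y)=(\lambda^n,\lambda)$. By \eqref{crosseq}, $K_k$ is constant on $[s,t]$, and
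\[
\frac\eta{2\beta}\le\int_s^t\big(\e_uF_k(\lambda^n)-pF_k(\lambda)\big)du .
\]
Let $h$ be the largest $v\in[0,N/\eta]$ with $v+\eta v^2/N\le F_k(\lambda)$. Then $F_k(\lambda^n)\le h$ on $[s,t]$, so the integrand is at most $(\e_u-p)h-p\eta h^2/N$.

Suppose next that $(x,y)=(\lambda,\lambda^n)$. The reflection term can only decrease $S_k(x-y)$, so
\[
\frac\eta{2\beta}\le\int_s^t\big(pF_k(\lambda)-\e_uF_k(\lambda^n)\big)du .
\]
Let $v=\min(F_k(\lambda),N/\eta)$ and $h=-v-\eta v^2/N$, so that $|h|\le2v$. On $[s,t]$ we have $v=F_k(\lambda)$, and the integrand is at most $pv+\e_uh=(\e_u-p)h-p\eta v^2/N$.

We have thus defined $2(d-1)$ functions $h$ on $[0,T]$. They depend only on $\lambda$ and satisfy $|h|\le2\min(N/\eta,F_k(\lambda))$. For one of them $X^+(s,t)\ge\eta/2\beta$, where
\[
X^\pm(s,t)=\int_s^t\Big(\pm(\e_u-p)h_u-\frac{p\eta}{4N}h_u^2\Big)du .
\]
An incomplete step contributes at most $2N/(n\eta)\le\eta/8\beta$. Hence $X^+(s',t')\ge\eta/4\beta$ for some grid times $s'<t'\le T$.

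Fix $h$. Let $s_0=0$, and let $s_{j+1}$ be the first grid time with $\int_{s_j}^{s_{j+1}}h^2\ge N/4\beta$. The number of these times in $[0,T]$ is at most
\[
1+\frac{4\beta}N\int_0^Th^2\le1+\min\{nT,16\beta\I_T\}.
\]
If $s_j$ is the last of them in $[0,s']$, then
\[
X^+(s',t')=X^+(s_j,t')+X^-(s_j,s')+\frac{p\eta}{2N}\int_{s_j}^{s'}h^2 ,
\]
and the last term is at most $\eta/8\beta$. So one of the processes $X^\pm(s_j,\cdot)$ reaches $\eta/16\beta$ at a grid time.

Let $\theta=2pn\eta/N$. On one step, Hoeffding's lemma and Cauchy--Schwarz give
\[
\E\Big[\exp\Big(\pm\theta(\e-p)\int h\Big)\Big|\lambda\Big]\le\exp\Big(\frac{\theta^2}{8n}\int h^2\Big)=\exp\Big(\theta\frac{p\eta}{4N}\int h^2\Big).
\]
Thus $\exp(\theta X^\pm(s_j,\cdot))$ is a supermartingale along the grid. The level $\eta/16\beta$ is therefore reached with probability at most $\exp(-pn\eta^2/8\beta N)\le\exp(-pn\varepsilon^2/\beta d^6)$. A union bound over $h$, $j$ and the sign concludes.
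\end{proof}

Integrating the tail, we get
\begin{equation}\label{mean}
\E\|\lambda^n-\lambda\|_T\le Cn^{-1/2}\,\E\sqrt{\log(2+\min\{nT,\I_T\})},
\end{equation}
with $C$ independent of $M_0$. With Lemma \ref{noncoll}, this gives both upper bounds on $\mathsf Q_n$. It also gives the upper bound on $\mathsf A_n$ when $\kappa\le1$.

\subsection{The annealed bound for $1<\kappa<2$}

We may increase $T$ to an integer. Let $x=\lambda^n$ and $r=n^{-1/2}\log n$. We shall couple $x$ with a solution $y$ of \eqref{dbm} so that $\E\|x-y\|_T\le Cr^\kappa$.

\medskip\noindent\emph{The coupling.}
For a grid time $s$, let $\G_s$ be generated by $H$ on $[0,s]$ and the coins used before $s$. Given $\G_s$, the coin $\e_s$ and the Brownian motion $b_{s+\cdot}-b_s$ are independent. We build a Brownian motion $\hat b$ step by step, and let $y$ solve \eqref{dbm} driven by $\hat b$, with $y(0)=x(0)$. Let $\tau$ be the first grid time at which $g(y)\le r$ or $|x-y|\ge r/4$. Put $v_s=\beta A(x(s))/\sqrt2$ if $s<\tau$, and $v_s=0$ otherwise. For $t\in[s,s+1/n]$ set
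\begin{gather*}
Y_t=b_t-b_s+(\e_s-p)(t-s)v_s,\qquad \pi_t=\E[\e_s\mid\G_s,\ (Y_u)_{s\le u\le t}],\\
\hat b_t-\hat b_s=Y_t-v_s\int_s^t(\pi_u-p)\,du .
\end{gather*}
The innovation theorem and the filtering equation \cite[Chapters 7--9]{LS} state that, given $\G_s$, the process $\hat b_t-\hat b_s$ is a standard Brownian motion on this step, and that $d\pi_t=\pi_t(1-\pi_t)\la v_s,d\hat b_t\ra$ with $\pi_s=p$. So $\hat b$ is a Brownian motion, and
\begin{equation}\label{filter}
\E[\pi_t-p\mid\G_s]=0,\qquad\E[(\pi_t-p)^2\mid\G_s]\le|v_s|^2/n .
\end{equation}
After $\tau$ we have $d\hat b=db$.

\medskip\noindent\emph{Before $\tau$.}
Below, $s$ is a grid time with $s<\tau\wedge T$, the time $t$ lies in the step starting at $s$, and $g_s=\min(1,g(y(s)))>r$. Let $\Omega$ be the event that $\|x\|_T\le\log n$ and that $x$ stays within $r/8$ of its starting point on every step of $[0,T]$. By \eqref{osc}, $\P[\Omega^c]=O(n^{-10})$. On $\Omega$, all points of the segment $[x(s),x(t)]$ have gaps at least $g_s/4$. So there is no reflection, and
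\begin{gather*}
dx=-\gamma x\,dt+\sqrt2\,d\hat b+\kappa A(x)\,dt+d\zeta,\qquad\zeta_0=0,\\
\dot\zeta_t=\beta(\e_s-p)\big(A(x(t))-A(x(s))\big)+\beta(\pi_t-p)A(x(s)).
\end{gather*}
The coordinates of $\zeta$ sum to zero, so Lemma \ref{cross} applies to $x$ and $y$. On the interval it provides, \eqref{crosseq} shows that only $\zeta$ can make the partial sum increase. Hence
\begin{equation}\label{lip}
\|x-y\|_{\tau\wedge T}\le C\|\zeta\|_{\tau\wedge T}\quad\text{on }\Omega .
\end{equation}

On $\Omega$, equation \eqref{refl} gives $x(t)-x(s)=\sqrt2(b_t-b_s)+O(r^2/g_s)$. On the segment, $A'=O(g_s^{-2})$ and $A''=O(g_s^{-3})$. By Taylor's formula, $\dot\zeta_t=\xi_t+O(r^2g_s^{-3})$ on $\Omega$, where
\[
\xi_t=\sqrt2\,\beta(\e_s-p)A'(x(s))(b_t-b_s)+\beta(\pi_t-p)A(x(s)).
\]
The process $\xi$ is defined outside $\Omega$ as well, and $g(x(s))\ge g_s/2$ always holds for $s<\tau$. By \eqref{filter}, $\E[\xi_t|\G_s]=0$ and $\E[|\xi_t|^2|\G_s]\le Cn^{-1}g_s^{-4}$. So $\int_0^\cdot\xi$ is a martingale along the grid. Let $Z_s=\int_s^{s+1/n}|\xi|$. The inequalities of Davis and of Lenglart give
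\begin{align*}
\E\Big\|\int_0^\cdot\xi\Big\|_{\tau\wedge T}&\le C\,\E\Big(\sum_sZ_s^2\Big)^{1/2}\le C\,\E\Big(\sum_sn^{-3}g_s^{-4}\Big)^{1/2}\\
&\le\frac Cn\,\E\Big[\max_sg_s^{-1}+\frac1n\sum_sg_s^{-3}\Big].
\end{align*}
Since $g_s>r$ and $\kappa<2$, Lemmas \ref{noncoll} and \ref{small} show that both terms in the bracket have mean $O(r^{\kappa-2})$. We now use \eqref{lip} on $\Omega$ and Cauchy--Schwarz on $\Omega^c$ to get
\begin{equation}\label{before}
\E\|x-y\|_{\tau\wedge T}\le C(n^{-1}+r^2)\,r^{\kappa-2}\le Cr^\kappa .
\end{equation}

\medskip\noindent\emph{After $\tau$.}
Lemma \ref{noncoll}, \eqref{before} and Markov's inequality give $\P[\tau<T]\le Cr^{\kappa-1}$. On $\{\tau<T\}$, let $y'$ solve \eqref{dbm} from $x(\tau)$ at time $\tau$, driven by $b$. By Lemma \ref{reflect}, $|y-y'|\le|y(\tau)-x(\tau)|$ after $\tau$. By \eqref{mean}, which is uniform in the initial matrix, $\E[\sup_{[\tau,T]}|x-y'|\mid\G_\tau]\le Cr$. Altogether $\mathsf A_n\le Cr^\kappa$, which is at most $(\log n)^2n^{-\kappa/2}$ for large $n$.\qed

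\section{Proof of Theorem \ref{rate}: lower bounds}\label{lower}

\subsection{The quenched bound for $\kappa\ge1$}

Since $\la x,A(x)\ra=N$, a solution of \eqref{refl} satisfies
\[
d|x|^2=(2d+2\beta Na_t-2\gamma|x|^2)\,dt+2\sqrt2\la x,db\ra .
\]
Let $\psi:[0,T]\to(0,1]$ solve $\psi'=2\gamma\psi+4\psi^2$ with $\psi(T)=1$. By It\^o's formula, $\exp(-\psi(t)|x(t)|^2-\int_t^T\psi(u)(2d+2\beta Na_u)\,du)$ is a bounded martingale. Taking $a=\e$ and then $a=p$ gives
\[
\E[e^{-|\lambda^n(T)|^2}\mid\e]=\E[e^{-|\lambda(T)|^2}]\,\exp\Big(-2\beta N\int_0^T\psi(t)(\e_t-p)\,dt\Big).
\]
The function $e^{-|x|^2}$ is $1$-Lipschitz, and $\sqrt n\int_0^T\psi\,(\e_t-p)\,dt$ converges in law to a nondegenerate Gaussian variable. By Fatou's lemma, $\liminf\sqrt n\,\mathsf Q_n>0$.

\subsection{Confinement of a gap}

The other three lower bounds use one observation: while the coins equal $0$, a small gap stays small more easily than it does under \eqref{dbm}. Fix $\delta\in(0,1/4]$ so small that
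\[
\theta:=\frac{(2+\kappa)\pi^2}{4(1+2\delta)^2}-\frac{\pi^2}2>0 .
\]
Given an integer $\ell\ge1$ and a number $L\ge1$, put $h=\ell/n$ and $a=\sqrt{h/L}$. A \emph{window} is an interval $[jh,(j+1)h]$ contained in $[T/2,T]$. We treat three cases together.
\begin{itemize}
\item[(a)] The bound on $\mathsf Q_n$ for $\kappa<1$. Here $\ell=[c_0\log n]$, with $c_0>0$ so small that $(1-p)^\ell\ge n^{-(1-\kappa)/4}$, and $L$ is a large constant.
\item[(b)] The bound on $\mathsf A_n$ for $\kappa<1$. Here $\ell=1$ and $L$ is a large constant.
\item[(c)] The bound on $\mathsf A_n$ for $\kappa\ge1$. Here $\ell=1$ and $L=2\theta^{-1}\log\log n$.
\end{itemize}
In the rest of this section, $c$ and $C$ do not depend on $L$, and
\[
q=\tfrac12(1-p)\,e^{-\pi^2L/2}.
\]

\begin{lemma}\label{confine}
Let $[s,s+h]$ be a window and let $n$ be large.
\begin{enumerate}
\item Suppose that the coins of the window equal $0$ and that $g(\lambda^n(s))\le a/2$. Given the coins and the past, $g(\lambda^n)\le a$ throughout the window with probability at least $\frac12e^{-\pi^2L/2}$.
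\item The probability that $g(\lambda)\le(1+\delta)a$ throughout the window is at most $Ca^{1+\kappa}q\,e^{-\theta L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point, let $D$ be the difference of the two Ornstein--Uhlenbeck processes which are closest at time $s$. Then $g(\lambda^n)\le|D|$ and $dD=-\gamma D\,dt+2\,dW$. Until $|D|$ reaches $a$, the process $e^{\pi^2(t-s)/2a^2}\cos(\pi D_t/2a)$ is a submartingale. It starts above $1/2$ and vanishes when $|D|=a$. Optional stopping gives the claim.

For the second point, note that \eqref{osc} passes to $\lambda$ by Proposition \ref{tail}. Let $\rho=n^{-1/4}$. Discard the event that at time $s$ one gap is at most $2a$ and another is at most $2\rho$. Discard also the event that $\lambda$ moves by $\rho/2$ during the window. By Lemma \ref{small} and \eqref{osc}, these events have probability at most $Ca^{1+\kappa}n^{-1/4}$, which is within the claimed bound.

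On what remains of the event in question, a single gap $G$ stays in $[0,(1+\delta)a]$ and all others stay above $\rho$. As long as this holds, $\vartheta G^2\le Ca^2\rho^{-2}\le\kappa$ in \eqref{gap}, so the drift of $G$ is at least $\kappa/G$. Let $\omega=\pi/(2(1+2\delta)a)$. Since $\sin u\ge u\cos u$ on $[0,\pi/2]$, the drift of $\cos(\omega G)$ is then at most $-(2+\kappa)\omega^2\cos(\omega G)$, and $\cos(\omega G)\ge c$. By optional stopping, this situation lasts for a time $h$ with conditional probability at most $Ce^{-(2+\kappa)\omega^2h}=Ce^{-(\theta+\pi^2/2)L}$. It remains to multiply by $\P[g(\lambda(s))\le2a]\le Ca^{1+\kappa}$.
\end{proof}

\subsection{Counting confined windows}

Take any coupling of $\lambda^n$ and $\lambda$, with $\lambda$ independent of the coins in case (a). Let
\[
\mathcal B=\{\|\lambda^n-\lambda\|_T>\delta a/2\}.
\]
Then $\E\|\lambda^n-\lambda\|_T\ge\delta a\,\P[\mathcal B]/2$, and outside $\mathcal B$ we have $|g(\lambda^n)-g(\lambda)|\le\delta a$.

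In case (a), call a window \emph{marked} if all its coins equal $0$. In cases (b) and (c), all windows are marked. Marks are thus independent of each other and of $\lambda$, and have probability $\varpi=(1-p)^\ell$ or $\varpi=1$. Put $m=\varpi a^{1+\kappa}/h$. In cases (a) and (b), $m\to\infty$.

We first show that $\lambda$ has many small gaps. The Brownian motion $b$ is a function of $\lambda$, by \eqref{dbm}. With $G$ and $W$ as in \eqref{gap} for $k=1$, let $R\ge0$ solve $dR=2\,dW+2\kappa\,dt/R$ with $R_0=G_0$. The difference $G-R$ is absolutely continuous and does not increase while it is positive, so $g(\lambda)\le R$. This comparison is classical, see \cite{Demni,AG}. The process $R/2$ is a Bessel process of dimension $1+\kappa$. Its explicit density \cite[Chapter XI]{RY} gives, for $\rho\le1$,
\[
\P[R_t\le\rho]\ge c\rho^{1+\kappa}\quad(T/2\le t\le T),\qquad \P[R_{s+t}\le\rho\mid R_s]\le C(\rho/\sqrt t)^{1+\kappa}.
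\]
Let $\mathcal N$ be the number of marked windows at whose left endpoint $R\le a/4$. Then $cm\le\E\mathcal N\le Cm$ and
\[
\E\mathcal N^2\le\E\mathcal N\,\Big(1+C\varpi\sum_{1\le j\le T/h}\big(a/\sqrt{jh}\big)^{1+\kappa}\Big).
\]
The last factor is at most $1+Cm$ if $\kappa<1$, and at most $C\log n$ if $\kappa\ge1$. By the Paley--Zygmund inequality, there is $c_1>0$, independent of $L$, such that for large $n$
\begin{equation}\label{pz}
\P[\mathcal N\ge c_1m]\ge c_1\ \text{ in (a), (b)},\qquad\P[\mathcal N\ge1]\ge\frac{c_1m}{\log n}\ \text{ in (c)}.
\end{equation}

Call a marked window a \emph{trial} if $g(\lambda^n)\le a/2$ at its left endpoint. Call a trial a \emph{success} if $g(\lambda^n)\le a$ throughout. By Lemma \ref{confine}, each trial succeeds with conditional probability at least $q$, given the past of $\lambda^n$ and the marks. (In cases (b) and (c), the factor $1-p$ in $q$ pays for the coin.) This property does not depend on the coupling.

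Let $\mathcal N'$ be the number of marked windows throughout which $g(\lambda)\le(1+\delta)a$. By Lemma \ref{confine},
\[
\E\mathcal N'\le Cm\,q\,e^{-\theta L}.
\]
Outside $\mathcal B$, there are at least $\mathcal N$ trials and at most $\mathcal N'$ successes.

\medskip\noindent\emph{Cases (a) and (b).}
Here $q$ is fixed and $m\to\infty$. By comparison with a binomial variable, the probability of having at least $c_1m$ trials but fewer than $qc_1m/2$ successes tends to $0$. So \eqref{pz} gives
\[
c_1\le\P[\mathcal B]+\P[\mathcal N'\ge qc_1m/2]+o(1)\le\P[\mathcal B]+Ce^{-\theta L}+o(1).
\]
For a large fixed $L$ we get $\P[\mathcal B]\ge c_1/2$ for large $n$, uniformly over couplings. Hence $\mathsf Q_n\ge c'\sqrt{\log n/n}$ and $\mathsf A_n\ge c'n^{-1/2}$ for some $c'>0$.

\medskip\noindent\emph{Case (c).}
There is a trial with probability at least $c_1m/\log n-\P[\mathcal B]$, and the first trial succeeds with conditional probability at least $q$. Therefore
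\[
q\Big(\frac{c_1m}{\log n}-\P[\mathcal B]\Big)\le\P[\text{there is a success}]\le\P[\mathcal B]+\frac{Cmq}{(\log n)^2}.
\]
Thus $\P[\mathcal B]\ge cmq/\log n$ for large $n$. Now $am=n^{-\kappa/2}L^{-1-\kappa/2}$, and $q$ is a constant times a power of $\log n$. We conclude that $\mathsf A_n\ge n^{-\kappa/2}(\log n)^{-C}$. This completes the proof of Theorem \ref{rate}.\qed

\section{The eigenvectors through collisions}\label{vectors}

In this section $p>0$ and $M_0$ are arbitrary.

\subsection{Polar coordinates}

For $J\subset\{1,\dots,d-1\}$ and $i<j$, write $i\sim_Jj$ if $\{i,\dots,j-1\}\subset J$. This cuts $\{1,\dots,d\}$ into blocks. Let $\Or_J\subset\Or$ be the corresponding block diagonal subgroup. Through $\chi_i=Oe_ie_i^*O^*$, functions of a frame are functions on $\Or$ which are right invariant under the diagonal group $\Or_\emptyset$.

Let $E$ be the space of such functions which are real polynomials, of at most a given degree, in the real and imaginary parts of the entries of $O$. We give $E$ the scalar product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ of $L^2(\Or)$. It is finite dimensional. As the degree varies, these spaces are dense in the continuous functions of a frame.

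For $i<j$, view $X^1_{ij}=e_ie_j^*-e_je_i^*$ and, if $\beta=2$, $X^2_{ij}=\sqrt{-1}\,(e_ie_j^*+e_je_i^*)$ as left invariant vector fields on $\Or$. Set
\[
Q_{ij}=-\frac12\sum_{l=1}^\beta(X^l_{ij})^2,\qquad \Pi_Jf(O)=\int_{\Or_J}f(OU)\,dU .
\]
These operators preserve $E$. Each $Q_{ij}$ is symmetric and nonnegative, and $Q_{ij}f=0$ if and only if all $X^l_{ij}f$ vanish. The group $\Or_J$ is generated by $\Or_\emptyset$ and the flows of the $X^l_{ij}$ with $i\sim_Jj$. Hence $\Pi_J$ is the orthogonal projection of $E$ onto $\bigcap_{i\sim_Jj}\ker Q_{ij}$. In particular $\Pi_\emptyset=I$, and $\Pi_J\Pi_{J'}=\Pi_{J'}\Pi_J=\Pi_J$ for $J'\subset J$. Since $E$ is finite dimensional, there is $c>0$ with
\begin{equation}\label{specgap}
\sum_{i\sim_Jj}(v,Q_{ij}v)\ge c\|v\|^2\qquad\text{whenever }\Pi_Jv=0 .
\end{equation}

Outside $\Sigma$, the pair $(\lambda,\chi)$ is a smooth system of coordinates, and the Laplacian of $\Ha$ has the classical form
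\[
\Delta_\lambda+\beta\la A(\lambda),\nabla_\lambda\ra-\sum_{i<j}(\lambda_j-\lambda_i)^{-2}Q_{ij}.
\]
The sum of the second derivatives in the directions $\chi_i(M)$ is $\Delta_\lambda$, and $\sigma_p^2=pI+(1-p)D_M$. So the generator of \eqref{sde} is, outside $\Sigma$,
\begin{equation}\label{gen}
\Delta_\lambda+\la\kappa A(\lambda)-\gamma\lambda,\nabla_\lambda\ra-\sum_{i<j}w_{ij}Q_{ij},\qquad w_{ij}=\frac p{(\lambda_j-\lambda_i)^2}.
\end{equation}

\subsection{The moment flow along a colliding path}

For a path $\lambda$ in $\W$, let $J(t)=\{k:\lambda_k(t)=\lambda_{k+1}(t)\}$. Call the path \emph{admissible} if $J(t)=\emptyset$ for almost every $t$ and if, on each compact interval,
\begin{equation}\label{levy}
|\lambda(t)-\lambda(t')|^2\le C|t-t'|\log(1/|t-t'|)\qquad\text{for }|t-t'|\le1/2 .
\end{equation}

\begin{lemma}\label{flow}
Let $\lambda$ be admissible. Let $u:[s,\infty)\to E$ be bounded and measurable, with $u_t=\Pi_{J(t)}u_t$ for all $t$. Suppose that
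\begin{equation}\label{floweq}
\Pi_J(u_{t_2}-u_{t_1})=-\int_{t_1}^{t_2}\Pi_J\sum_{i\not\sim_Jj}w_{ij}(t)\,Q_{ij}u_t\,dt
\end{equation}
for every $J$ and every interval $[t_1,t_2]$ on which $J(t)\subset J$. Then $u$ is continuous and $\|u_t\|$ is nonincreasing.
\end{lemma}

\begin{proof}
Say that $t$ is \emph{regular} if $\|(I-\Pi_{J(t)})u_{t'}\|$ is $O(t'-t)$ as $t'\downarrow t$ and, when $t>s$, tends to $0$ as $t'\uparrow t$.

Let $t$ be regular and $J=J(t)$. We have $J(t')\subset J$ near $t$, so $\Pi_Ju$ is continuous there by \eqref{floweq}. Hence $u$ is continuous at $t$, and \eqref{floweq} can be differentiated at $t$. Let $P=I$, or $P=I-\Pi_{J_0}$ with $J_0\supset J$. This projection commutes with $\Pi_J$, so $\|Pu_{t'}\|^2=\|P\Pi_Ju_{t'}\|^2+O((t'-t)^2)$ as $t'\downarrow t$. We obtain the right derivative
\begin{equation}\label{der}
\frac{d^+}{dt}\|Pu_t\|^2=-2\sum_{i\not\sim_Jj}w_{ij}(t)\,(Pu_t,Q_{ij}u_t).
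\end{equation}
For $P=I$ this is nonpositive. A continuous function with a nonpositive right derivative everywhere is nonincreasing. It is therefore enough to show that every time $t_0$ is regular.

We argue by induction on the size of $J_0=J(t_0)$. The case $J_0=\emptyset$ is trivial. Otherwise, take a compact interval $V$, a neighborhood of $t_0$ in $[s,\infty)$, on which $J(t)\subset J_0$. Put
\[
Z=\{t\in V:J(t)=J_0\},\qquad v_t=(I-\Pi_{J_0})u_t,\qquad\underline w=\min_{i\sim_{J_0}j}w_{ij}.
\]
The set $Z$ is closed, and $v=0$ on $Z$. For $z\in Z$, \eqref{levy} gives $\underline w(t)\ge c/(|t-z|\log(1/|t-z|))$ near $z$. So $\underline w$ is not integrable on either side of $z$.

Every $t\in V\setminus Z$ is regular by induction, and we apply \eqref{der} with $P=I-\Pi_{J_0}$. The pairs $i\not\sim_{J_0}j$ have bounded weights on $V$. For the pairs $i\sim_{J_0}j$ we have $Q_{ij}u_t=Q_{ij}v_t$, and this vanishes if $i\sim_{J(t)}j$. So \eqref{specgap} gives
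\[
\frac{d^+}{dt}\|v_t\|^2\le-2c\,\underline w(t)\|v_t\|^2+2C\|v_t\|\qquad\text{on }V\setminus Z .
\]
As $v$ is continuous on $V\setminus Z$, it follows that for $[t_1,t]\subset V\setminus Z$
\begin{equation}\label{decay}
\|v_t\|\le\|v_{t_1}\|\exp\Big(-c\int_{t_1}^t\underline w\Big)+C(t-t_1).
\end{equation}
If instead $[t_1,t]\subset V$ meets $Z$, then
\begin{equation}\label{reset}
\|v_t\|\le C(t-t_1).
\end{equation}
This is clear if $t\in Z$. Otherwise, let $z$ be the last point of $Z$ before $t$, apply \eqref{decay} on $[t',t]$, and let $t'\downarrow z$. The first term disappears because $v$ is bounded and the integral diverges.

Taking $t_1=t_0$ in \eqref{reset} gives the required bound to the right of $t_0$. For $t_1<t_0$, the bounds \eqref{decay} and \eqref{reset} and the divergence to the left of $t_0$ give $\limsup_{t\uparrow t_0}\|v_t\|\le C(t_0-t_1)$. Letting $t_1\uparrow t_0$ shows that $t_0$ is regular.
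\end{proof}

\subsection{Uniqueness and proof of Proposition \ref{haar}}

Let $M$ be any weak solution of \eqref{sde}. Since $\sigma_p^2\ge\min(p,1)I$, Lemma \ref{zero} shows that $M$ spends zero time in $\Sigma$. By Lemma \ref{reflect}, $\lambda=\lambda(M)$ is the strong solution of \eqref{dbm} driven by $b$. Conditioning on $\lambda$ and on $b$ is thus the same. We write $\E_b$ for expectation under a regular conditional law of $M$ given $b$.

Each coordinate of the martingale part of $M$ is a Brownian motion run with a Lipschitz clock. By L\'evy's modulus of continuity, $\lambda$ is almost surely admissible.

Fix $s\ge0$ and a bounded measurable function $Y$ of $(M(t))_{t\le s}$. For $t\ge s$ define $u_t\in E$ by
\begin{equation}\label{defu}
(u_t,f)=\E_b\big[Y\,(\Pi_{J(t)}f)(\chi(M(t)))\big],\qquad f\in E .
\end{equation}

\begin{lemma}\label{cond}
For almost every $b$, the function $u$ satisfies the hypotheses of Lemma \ref{flow}.
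\end{lemma}

\begin{proof}
Only \eqref{floweq} needs a proof. Let $f\in\Pi_JE$. Then $f$ is a smooth function of the sums of the $\chi_i$ over the blocks of $J$. Hence $F(M)=f(\chi(M))$ is smooth on the open set where $\lambda_k<\lambda_{k+1}$ for all $k\notin J$.

Fix $s\le t_1<t_2$ and an integer $l$. Let $\tau$ be the minimum of $t_2$ and the first time $t\ge t_1$ at which $|\lambda|\ge l$, or $\lambda_{k+1}-\lambda_k\le1/l$ for some $k\notin J$. By It\^o's formula and \eqref{gen},
\[
\mathcal M_t=F(M(t\wedge\tau))-F(M(t_1))+\int_{t_1}^{t\wedge\tau}\sum_{i\not\sim_Jj}w_{ij}\,(Q_{ij}f)(\chi(M))\,dt'
\]
is a bounded martingale for $t\ge t_1$. Adding a small multiple of $\chi_i(M)$ to $M\notin\Sigma$ does not change its frame. So $\la\sigma_p\nabla F,\chi_i\ra=\la\nabla F,\chi_i\ra=0$, and $\mathcal M$ is orthogonal to every $b_i$.

Every bounded function of $b$ is a constant plus a stochastic integral against $b$. Since $Y$ is known at time $t_1$, it follows that $\E_b[Y\mathcal M_{t_2}]=0$. Now $\tau$ and the $w_{ij}$ are functions of $b$, and $J(t)=\emptyset$ for almost every $t$. So on $\{\tau=t_2\}$ this identity is the scalar product of \eqref{floweq} with $f$.

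Almost surely, this holds for all $J$, all $l$, all rational $t_1,t_2$ and all $f$ in a basis of $\Pi_JE$. It extends to all $t_1,t_2$, because $(u_t,f)=\E_b[YF(M(t))]$ is continuous on $\{t:J(t)\subset J\}$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{wellposed}]
Let $M$ and $M'$ be two weak solutions. Their eigenvalues are the same function of their respective Brownian motions. Fix $0=t_0<t_1<t_2<\cdots$. We show by induction on $k$ that, for almost every path $b$, the conditional law of $(M(t_0),\dots,M(t_k))$ given $b$ is the same for both solutions. This is clear for $k=0$.

For the step from $k$ to $k+1$, take $s=t_k$ and let $Y$ be a bounded continuous function of the values at $t_0,\dots,t_k$. Define $u$ and $u'$ by \eqref{defu}. The induction hypothesis gives $u_s=u'_s$. By Lemmas \ref{cond} and \ref{flow}, $\|u_t-u'_t\|$ is nonincreasing, so $u_t=u'_t$ at $t=t_{k+1}$.

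Let $P$ be a real polynomial on $\Ha$. The function $f(\chi)=P(\sum_i\lambda_i(t)\chi_i)$ belongs to $E$ if the degree is large enough, and $\Pi_{J(t)}f=f$. Hence $\E_b[YP(M(t))]=(u_t,f)$ is the same for both solutions. Given $b$, the matrix $M(t)$ is bounded, so polynomials determine its law. Using all degrees and a countable determining family of functions $Y$ completes the induction. Integrating over $b$, we find that $M$ and $M'$ have the same law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{haar}]
Take $s=0$ and $Y=1$. For almost every $b$ and every degree, $u$ is continuous at all times. So for every $t_0$, as $t\to t_0$ with $J(t)=\emptyset$,
\[
\E_b[f(\chi(M(t)))]\longrightarrow\E_b[(\Pi_{J(t_0)}f)(\chi(M(t_0)))].
\]
This extends to continuous $f$ by density. Finally, $\Pi_{J(t_0)}$ is the average over independent uniform changes of basis in the eigenspaces of $M(t_0)$.
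\end{proof}

\subsection{Existence and proof of Theorem \ref{matrix}}

Assume \eqref{lln}, and let $K\ge1$ bound the $\e^n_k$. Write $D^n_s=D_{M_n([ns]/n)}$. The martingale $X_n=M_n-M_0+\gamma\int_0^\cdot M_n$ has the operator valued bracket
\[
C_n(t)=2\int_0^t\big(\e^n_sI+(1-\e^n_s)D^n_s\big)\,ds .
\]
The integrand lies between $(\e^n_s/K)I$ and $KI$. So $(M_n,C_n)$ is tight, with uniformly bounded moments on compact intervals. Take a convergent subsequence, and realize the convergence almost surely, with limit $(M,C)$. Then $X=M-M_0+\gamma\int_0^\cdot M$ is a continuous martingale with bracket $C$. By \eqref{lln}, $dC\ge(2p/K)I\,dt$. By Lemma \ref{zero}, $M$ spends zero time in $\Sigma$.

The map $M\mapsto D_M$ is bounded, and it is continuous outside $\Sigma$. Hence $D^n_s\to D_{M(s)}$ in $L^1([0,t])$ for every $t$. By \eqref{lln}, $\e^n\to p$ in the weak-$*$ topology of $L^\infty([0,t])$. Therefore
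\[
C(t)=2\int_0^t\big(pI+(1-p)D_{M(s)}\big)\,ds=2\int_0^t\sigma_p(M(s))^2\,ds .
\]
By L\'evy's characterization, $\int\sigma_p(M)^{-1}dX$ has the law of $H$. So $M$ is a weak solution of \eqref{sde}.

The choice $\e^n_k=p$ proves existence, and completes the proof of Theorem \ref{wellposed}. By uniqueness in law, the whole sequence $M_n$ converges. For i.i.d.\ variables with a fixed bounded law of mean $p$, condition \eqref{lln} holds almost surely, by Hoeffding's inequality and the Borel--Cantelli lemma. This gives the conditional convergence, and the unconditional one follows by dominated convergence.\qed

\end{document}
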